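\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Top}{\operatorname{Top}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Semisimplicity of the Lyapunov spectrum via barycenters]
{Semisimplicity of the Lyapunov spectrum via barycenters of stationary measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be a strongly irreducible linear cocycle over a random walk, with simple algebraic hull. Eskin and Matheus proved that $A$ is block-conformal on each of its Lyapunov quotients, with a single block for the top exponent. We give a short proof, which also identifies the conformal structure on the top quotient: it is the barycenter of a stationary measure. The other exponents are reached through exterior powers.

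The walk need not be symmetric or compactly supported, the measure on the base only has to be stationary, and the hull only has to be Zariski connected.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Statement of the main results}

Let $G$ be a locally compact second countable group acting measurably on a standard Borel space $X$. Consider the random walk which moves from $x$ to $gx$, where $g$ has law $\mu_x$ and $x\mapsto\mu_x$ is measurable. The main case is $\mu_x\equiv\mu$; we allow dependence on $x$ so that the class of walks is closed under time reversal.

Fix a probability measure $\nu$ on $X$ and put $d\kappa(g,x)=d\mu_x(g)\,d\nu(x)$. The measure $\nu$ is \emph{stationary} if it is the image of $\kappa$ under $(g,x)\mapsto gx$. Let $\Omega=G^{\N}$ and $Y=\Omega\times X$, and let $\rho$ be the joint law on $Y$ of the steps $u=(u_1,u_2,\dots)$ and the starting point $x\sim\nu$. Thus $\rho=\mu^{\N}\times\nu$ when $\mu_x\equiv\mu$. If $\nu$ is stationary, then $\rho$ is preserved by the shift
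\[
T(u,x)=((u_2,u_3,\dots),u_1x).
\]

Let $L$ be a finite-dimensional Euclidean space. By a \emph{cocycle} we mean any measurable map $A:G\times X\to GL(L)$, together with the products
\[
A^n(y)=A(T^{n-1}y)\cdots A(y),\qquad\text{where } A(y):=A(u_1,x)\text{ for }y=(u,x).
\]
Its \emph{algebraic hull} $\bH$ is a real algebraic subgroup of $GL(L)$ which is minimal with the property that some measurable conjugate $C(gx)A(g,x)C(x)^{-1}$ lies in $\bH$ for $\kappa$-a.e.\ $(g,x)$; see \cite{Zimmer}.

\subsection*{Standing assumptions} Throughout the paper,
\begin{itemize}
\item[(H1)] $\nu$ is stationary and $\rho$ is $T$-ergodic;
\item[(H2)] $\log^+\|A\|$ and $\log^+\|A^{-1}\|$ are $\kappa$-integrable.
\end{itemize}

We use Oseledets' theorem in the following form \cite{Oseledets}, \cite[\S1]{Ruelle}. For a.e.\ $y$, the limit
\begin{equation}\label{e.theta}
\Theta(y)=\lim_{n\to\infty}\big(A^n(y)^*A^n(y)\big)^{1/2n}
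\end{equation}
exists. Its eigenvalues $e^{\lambda_1}>\dots>e^{\lambda_k}>0$ and their multiplicities $m_1,\dots,m_k$ do not depend on $y$. Let $V_i^+(y)$ be the sum of the eigenspaces for $e^{\lambda_i},\dots,e^{\lambda_k}$, and let $V_{k+1}^+=\{0\}$. Then $A(y)V_i^+(y)=V_i^+(Ty)$, and every $p\in V_i^+(y)\setminus V_{i+1}^+(y)$ has \emph{exponent} $\lim\frac1n\log|A^n(y)p|=\lambda_i$.

\begin{definition}
An \emph{invariant system} for $A$ is a measurable family $S(x)$ of sets of $N$ subspaces of $L$ of dimension $r$, where $N\geq1$ and $0<r<\dim L$ are constants, such that $A(g,x)S(x)=S(gx)$ for $\kappa$-a.e.\ $(g,x)$. The cocycle is \emph{strongly irreducible} if it has no invariant system.
\end{definition}

\begin{definition}
Let $E(y)$ be an invariant measurable family of subquotients of $L$. The cocycle is \emph{conformal} on $E$ if there are positive definite quadratic forms $q_y$ on $E(y)$ and real numbers $\chi(y)$, both measurable in $y$, such that
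\[
q_{Ty}\circ A(y)=e^{\chi(y)}q_y\qquad\text{for a.e. }y.
\]
(Then $A^n(y)$ multiplies the associated inner products by $\exp\sum_{j<n}\chi(T^jy)$.) It is \emph{block-conformal} on $E$ if $E$ is a direct sum of invariant measurable subbundles on each of which it is conformal.
\end{definition}

\begin{theorem}\label{t.forward}
Let $A$ be strongly irreducible.
\begin{itemize}
\item[(a)] $A$ is conformal on the top quotient $L/V_2^+$, and on the bottom subspace $V_k^+$.
\item[(b)] If $\bH$ is Zariski connected, then $A$ has semisimple Lyapunov spectrum, that is, it is block-conformal on $V_i^+/V_{i+1}^+$ for every $i$.
\end{itemize}
\end{theorem}

This contains the main theorem of Eskin and Matheus \cite[Theorem 1.4]{EMat}, whose backward version is an ingredient of the measure classification of Eskin and Mirzakhani \cite{EMir}. In \cite{EMat} it is assumed in addition that $G$ is semisimple, that $\mu_x\equiv\mu$ is symmetric and compactly supported, that $\nu$ is invariant under the support of $\mu$, that $A$ is bounded, and that $\bH$ is $\R$-simple.\footnote{As usual, an $\R$-simple algebraic group is Zariski connected; the Bruhat decomposition and the highest weight theory in \cite[\S2]{EMat} are those of such a group. The group of real points may be disconnected in the ordinary topology. Note also that our invariant systems are special cases of those of \cite{EMat}, so that strong irreducibility in their sense implies ours.}

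Their proof builds on Guivarc'h--Raugi \cite{GR1,GR2} and Goldsheid--Margulis \cite{GM}. It takes martingale limits of a stationary measure on the flag variety of $\bH$ and studies their atoms root by root. It then puts the forward and backward flags in general position, applies Schmidt's boundedness criterion over the two-sided shift, and descends to the one-sided shifts. Martingale limits on flag varieties also enter the approach of Bader and Furman \cite{BF} to the related question of simplicity of the spectrum.

None of these steps is needed here. A stationary measure, projected to $L/V_2^+$, has a barycenter: the quadratic form of determinant one which minimizes the mean logarithmic length of a vector. Pulling back the barycenter at $Ty$ gives a competitor for the barycenter at $y$. By stationarity, the competitor does as well as the minimizer on average, so the two coincide. This proves (a). Part (b) follows because, up to a scalar factor, each Lyapunov quotient is the top quotient of an exterior power.

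Several ingredients are borrowed. The barycenter is Tyler's scatter functional \cite{Tyler,DPS}, a relative of the conformal barycenter of Douady and Earle \cite{DE}. It also appears, applied to proper measures, in the recent work of Liu, Chen and Zheng \cite{LCZ} on positivity of exponents. Lemma~\ref{l.proper} is a cocycle version of a lemma of Furstenberg \cite{Furstenberg}, and \eqref{e.sigma} is a case of his integral formula. Proposition~\ref{p.zero} could be deduced from Ledrappier's invariance principle \cite{Led86}, which has a stronger conclusion and rests on an entropy inequality (see the survey \cite{Led26}); we prove it directly. Passing to exterior powers is a classical device for random matrix products (see \cite{BQ}), and Lemma~\ref{l.split} is Zimmer's cocycle reduction argument, used also in \cite[Lemma 4.1]{EMat}. What we add is the minimization argument on the top quotient and the reduction of the whole theorem to it.

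Besides Oseledets' theorem and basic ergodic theory, measure theory and functional analysis, we quote only two standard facts on algebraic groups. They are stated in \S\ref{s.b}.

\subsection{The backwards cocycle}

Let $\Omega^-$ be the space of sequences $v=(\dots,v_{-1},v_0)$ in $G$. The natural extension $(\hat T,\hat\rho)$ of $(T,\rho)$ is the shift on $\Omega^-\times\Omega\times X$, where $v$ records the steps taken before reaching $x$. The projection $\rho^-$ of $\hat\rho$ to $\Omega^-\times X$, called $\beta^X$ in \cite{EMat}, is preserved by
\[
T^-(v,x)=((\dots,v_{-2},v_{-1}),v_0^{-1}x).
\]
The \emph{backwards cocycle} is generated over $T^-$ by $A(v_0,v_0^{-1}x)^{-1}$. Its Oseledets flag is written
\[
\{0\}=V_0^-\subset V_1^-(v,x)\subset\dots\subset V_k^-(v,x)=L,
\]
the vectors of $V_i^-\setminus V_{i-1}^-$ having exponent $-\lambda_i$.

\begin{theorem}[cf.\ {\cite[Theorem 1.5]{EMat}}]\label{t.backward}
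Let $A$ be strongly irreducible. Then the backwards cocycle is conformal on $V_1^-$. If $\bH$ is Zariski connected, it is block-conformal on every $V_i^-/V_{i-1}^-$. The splittings and the forms are functions of $(v,x)$.
\end{theorem}

\subsection{The invertible cocycle}

By the two-sided form of Oseledets' theorem, the invariant subspaces $\cV_i(v,u,x)=V_i^+(u,x)\cap V_i^-(v,x)$ satisfy $V_i^+=\cV_i\oplus V_{i+1}^+$ almost everywhere.

\begin{theorem}[cf.\ {\cite[Theorem 1.6]{EMat}}]\label{t.twosided}
Let $A$ be strongly irreducible. Then, over $\hat T$, it is conformal on $\cV_1$. If $\bH$ is Zariski connected, it is block-conformal on every $\cV_i$.
\end{theorem}

\begin{proof}[Proof of Theorems \ref{t.backward} and \ref{t.twosided} assuming Theorem \ref{t.forward}]
For Theorem~\ref{t.twosided}, pull back the splittings and the forms by the equivariant isomorphisms $\cV_i\to V_i^+/V_{i+1}^+$.

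For Theorem~\ref{t.backward}, reverse time. The image of $\kappa$ under $(g,x)\mapsto(g^{-1},gx)$ disintegrates as $d\check\mu_x(g)\,d\nu(x)$, and $\nu$ is stationary for $\check\mu$. (Under the hypotheses of \cite{EMat}, $\check\mu_x=\mu$.) The Markov property is symmetric in past and future, so under $\rho^-$ the sequence $v_0^{-1},v_{-1}^{-1},\dots$ consists of the steps of the $\check\mu$-walk started at $x$. The shift of this walk is $T^-$, which is ergodic as a factor of $\hat T^{-1}$. The backwards cocycle is the cocycle $\check A(g,x)=A(g^{-1},gx)^{-1}$ over this walk. It satisfies (H2), and it has the same invariant systems and the same hull as $A$. Its bottom subspace is $V_1^-$. Now apply Theorem~\ref{t.forward} to $\check A$.
\end{proof}

It remains to prove Theorem~\ref{t.forward}.

\section{Quadratic forms}

This section is linear algebra and does not involve the walk. Let $\cQ_\infty$ be the set of positive definite quadratic forms of determinant one on $\R^m$. For $0\le R<\infty$, let $\cQ_R\subset\cQ_\infty$ consist of the forms whose eigenvalues are at most $e^R$. These eigenvalues are then at least $e^{-(m-1)R}$, so $\cQ_R$ is compact.

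\begin{definition}
A probability measure $\eta$ on $\PP(\R^m)$ is \emph{proper} if it gives zero mass to every proper projective subspace. For $q\in\cQ_\infty$ we set
\[
\Phi_\eta(q)=\int\log\frac{q(p)}{|p|^2}\,d\eta([p]).
\]
\end{definition}

\begin{lemma}[cf.\ Tyler \cite{Tyler}]\label{l.bar}
Let $\eta$ be proper.
\begin{itemize}
\item[(a)] For $0<R\le\infty$, the function $\Phi_\eta$ has a unique minimizer $q^R(\eta)$ on $\cQ_R$. It is a Borel function of $\eta$, and $q^R(\eta)=q^\infty(\eta)$ for all large $R$.
\item[(b)] If $0<R<\infty$, $c\ge0$ and $q\in\cQ_{R+c}$, then $\Phi_\eta(q)\geq\Phi_\eta(q^R(\eta))-(m-1)c$.
\end{itemize}
\end{lemma}

We call $q^\infty(\eta)$ the \emph{barycenter} of $\eta$.

\begin{proof}[Proof of (a)]
Represent points of $\PP(\R^m)$ by unit vectors $p$. There is $\varepsilon\in(0,1)$ such that
\[
\eta\{[p]:|\langle p,w\rangle|<\varepsilon\}\le\tfrac1{2m}\qquad\text{for all unit vectors }w.
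\]
Otherwise a limit $w$ of counterexamples would have $\eta(\PP(w^\perp))\ge\frac1{2m}$. Let $e^t$ be the largest eigenvalue of $q\in\cQ_\infty$, with unit eigenvector $w$. Then $\log q(p)\ge t+2\log\varepsilon$ if $|\langle p,w\rangle|\ge\varepsilon$, and $\log q(p)\ge t-mt$ always. Hence
\[
\Phi_\eta(q)\ge t/2+2\log\varepsilon .
\]
So $\Phi_\eta$ has compact sublevel sets, and minimizers exist.

Suppose that $q\ne q'$ are two minimizers on $\cQ_R$. After a volume preserving linear change of coordinates, $q=\sum s_i^2$ and $q'=\sum a_i^2s_i^2$, where the $a_i>0$ have product one and are not all equal. The form $q''=\sum a_is_i^2$ has determinant one. By Cauchy--Schwarz, $q''\le\sqrt{qq'}$ pointwise, strictly outside the coordinate hyperplanes. Thus $q''\in\cQ_R$, and $\Phi_\eta(q'')<\frac12(\Phi_\eta(q)+\Phi_\eta(q'))$ because $\eta$ is proper. This contradiction proves uniqueness.

It follows that $q^R(\eta)=q^\infty(\eta)$ as soon as $q^\infty(\eta)\in\cQ_R$. For finite $R$, the form $q^R(\eta)$ is continuous in $\eta$, being the unique minimizer on a compact set of a function jointly continuous in $(\eta,q)$. Therefore $q^\infty=\lim q^R$ is Borel.
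\end{proof}

\begin{proof}[Proof of (b)]
Raise the matrix of $q$ to the power $R/(R+c)$ to obtain $\tilde q\in\cQ_R$. This multiplies each eigenvalue $a\ge e^{-(m-1)(R+c)}$ by $a^{-c/(R+c)}\le e^{(m-1)c}$. Hence $\Phi_\eta(q^R(\eta))\le\Phi_\eta(\tilde q)\le\Phi_\eta(q)+(m-1)c$.
\end{proof}

\section{Cocycles with zero exponents}

The next statement is the heart of the proof. It holds for any measure preserving map $T$ of a probability space $(Y,\rho)$. Since $T$ is not assumed invertible, the invariance in the hypothesis does not say that $B(y)_*\theta_y=\theta_{Ty}$. It says only that this holds on average over the preimages of a point.

\begin{proposition}\label{p.zero}
Let $B:Y\to GL_m(\R)$ be measurable, with $|\det B|=1$, $\log\|B\|\in L^1(\rho)$, and $\frac1n\log\|B^n(y)\|\to0$ a.e. Suppose that
\[
F(y,z)=(Ty,B(y)z)
\]
preserves a probability measure $d\theta(y,z)=d\theta_y(z)\,d\rho(y)$ on $Y\times\PP(\R^m)$, and that almost every $\theta_y$ is proper. Then the barycenters $q_y=q^\infty(\theta_y)$ satisfy
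\[
q_{Ty}\circ B(y)=q_y\qquad\text{for a.e. }y.
\]
\end{proposition}

\begin{proof}
Put $\sigma(y,[p])=\log(|B(y)p|^2/|p|^2)$. A matrix $M$ of determinant $\pm1$ has $\|M^{-1}\|\le\|M\|^{m-1}$. So $\sigma$ is $\theta$-integrable, and its Birkhoff averages $\frac1n\log(|B^n(y)p|^2/|p|^2)$ tend to zero a.e. By the ergodic theorem,
\begin{equation}\label{e.sigma}
\int\sigma\,d\theta=0 .
\end{equation}

For $0<R\le\infty$, write $q_y^R=q^R(\theta_y)$ and
\[
D_R(y)=\Phi_{\theta_y}\big(q^R_{Ty}\circ B(y)\big)-\Phi_{\theta_y}\big(q_y^R\big).
\]
By Lemma~\ref{l.bar}(a), $D_\infty(y)\ge0$, with equality exactly when $q_{Ty}\circ B(y)=q_y$. It is therefore enough to show that $\int D_\infty\,d\rho\le0$.

Let $R$ be finite. The function $h_R(y,[p])=\log(q_y^R(p)/|p|^2)$ is bounded, and
\[
D_R(y)=\int\big(h_R\circ F-h_R+\sigma\big)(y,z)\,d\theta_y(z).
\]
By the invariance of $\theta$ and \eqref{e.sigma}, we get $\int D_R\,d\rho=0$. Moreover $q^R_{Ty}\circ B(y)\in\cQ_{R+c}$ with $c=2\log\|B(y)\|$, so Lemma~\ref{l.bar}(b) gives
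\[
D_R(y)\ge-2(m-1)\log\|B(y)\|.
\]
This lower bound is integrable and independent of $R$. Finally, for a.e.\ $y$ we have $D_R(y)=D_\infty(y)$ for all large $R$. Fatou's lemma now yields $\int D_\infty\,d\rho\le0$.
\end{proof}

\section{Proof of Theorem \ref{t.forward}(a)}

\subsection{A lemma of Furstenberg}

There is a probability measure $d\eta_x(z)\,d\nu(x)$ on $X\times\PP(L)$ which is stationary, meaning that for all bounded measurable $\psi$,
\begin{equation}\label{e.stat}
\iint\psi(gx,A(g,x)z)\,d\eta_x(z)\,d\kappa(g,x)=\iint\psi(x,z)\,d\eta_x(z)\,d\nu(x).
\end{equation}
Indeed, the probability measures with marginal $\nu$ form a weak-$*$ compact convex set in the dual of $L^1(\nu;C(\PP(L)))$. The operator $\psi\mapsto\int\psi(gx,A(g,x)z)\,d\mu_x(g)$ is bounded on this space, and its adjoint preserves that set, because $\nu$ is stationary. The Markov--Kakutani theorem provides a fixed point.

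\begin{lemma}[cf.\ \cite{Furstenberg}, {\cite[Lemma 4.1]{EMat}}]\label{l.proper}
If $A$ is strongly irreducible, then $\eta_x$ is proper for $\nu$-a.e.\ $x$.
\end{lemma}

\begin{proof}
Write $\eta_x(W)$ for $\eta_x(\PP(W))$. Let $r\geq1$ be the least integer such that, for a set of $x$ of positive measure, $\eta_x$ charges a subspace of dimension $r$. Suppose that $r<\dim L$. In what follows, $W$ runs over the subspaces of dimension $r$.

For a.e.\ $x$, two distinct $W$ meet in an $\eta_x$-null set, so $\sum_W\eta_x(W)\le1$. Hence we may apply \eqref{e.stat} to the bounded function\footnote{Over a conull Borel subset of $X$, the Borel set $\{(x,W):\eta_x(W)>0\}$ has countable fibers. By the Lusin--Novikov theorem \cite[Theorem 18.10]{Kechris}, it is a countable union of Borel graphs. So all the sums and sets in this proof are measurable.} $\psi(x,z)=\sum_{W\supset z}\eta_x(W)$. We obtain
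\[
\int\sum_W\eta_{gx}(A(g,x)W)\,\eta_x(W)\,d\kappa=\int\sum_W\eta_x(W)^2\,d\nu .
\]
Since $\nu$ is stationary, the right side also equals $\int\sum_W\eta_{gx}(A(g,x)W)^2\,d\kappa$. Expanding the square, we find
\[
\int\sum_W\big(\eta_{gx}(A(g,x)W)-\eta_x(W)\big)^2\,d\kappa=0 .
\]
Consequently, for each $\delta>0$, the finite sets $S(x)=\{W:\eta_x(W)\ge\delta\}$ satisfy $A(g,x)S(x)=S(gx)$ a.e. Their cardinality is a.e.\ constant by ergodicity, and it is positive if $\delta$ is small. So $S$ is an invariant system, a contradiction.
\end{proof}

\subsection{The top quotient}

Let $m=m_1$. Choose measurably linear maps $\pi_y:L\to\R^m$ which vanish on $V_2^+(y)$ and are isometric on its orthogonal complement. The cocycle on $L/V_2^+$ becomes the matrix cocycle $\bar A$ defined by $\bar A(y)\pi_y=\pi_{Ty}A(y)$. We check the hypotheses of Proposition~\ref{p.zero} for
\[
B=|\det\bar A|^{-1/m}\bar A,\qquad \theta_y=(\pi_y)_*\eta_x\quad\text{for }y=(u,x).
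\]

Since $\|\bar A^{\pm1}\|\le\|A^{\pm1}\|$, we have $1\le\|B\|\le\|A\|\,\|A^{-1}\|$, and $\log\|B\|$ is integrable. By \eqref{e.theta}, $|\det A^n(y)|$ has exponential growth rate $\sum_i m_i\lambda_i$. Hadamard's inequality, applied to the image of an orthonormal basis of $V_2^+(y)$ made of eigenvectors of $\Theta(y)$, shows that the determinant on $V_2^+$ has growth rate at most $\sum_{i\ge2}m_i\lambda_i$. Thus
\[
|\det\bar A^n(y)|\ge e^{nm\lambda_1-o(n)},\qquad\text{while}\qquad\|\bar A^n(y)\|\le\|A^n(y)\|=e^{n\lambda_1+o(n)} .
\]
It follows that $\frac1n\log\|B^n(y)\|\to0$.

By Lemma~\ref{l.proper}, $\eta_x$ gives no mass to the preimage under $\pi_y$ of any proper subspace of $\R^m$, including $\{0\}$. So $\theta_y$ is well defined and proper. By \eqref{e.stat} and the Markov property, $d\eta_x(z)\,d\rho(u,x)$ is invariant under $(y,z)\mapsto(Ty,A(y)z)$. The map $(y,z)\mapsto(y,\pi_yz)$ sends this measure to $\theta$ and intertwines this transformation with $F$. Hence $\theta$ is $F$-invariant.

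Proposition~\ref{p.zero} now gives
\[
q_{Ty}\circ\bar A(y)=|\det\bar A(y)|^{2/m}\,q_y,\qquad q_y=q^\infty\big((\pi_y)_*\eta_x\big),
\]
so $A$ is conformal on $L/V_2^+$.

\subsection{The bottom subspace}

The cocycle $(A^*)^{-1}$ is strongly irreducible, as one sees by taking orthogonal complements. Its limit \eqref{e.theta} is $\Theta^{-1}$. Its top quotient is therefore $L/(V_k^+)^\perp$, which is equivariantly dual to $V_k^+$. We have just produced conformally invariant forms on this quotient, and their dual forms show that $A$ is conformal on $V_k^+$. \qed

\section{Proof of Theorem \ref{t.forward}(b)}\label{s.b}

We use two standard facts about a rational representation $W$ of a real algebraic group $\bH$. First, if the unipotent radical of $\bH$ is trivial, then $W$ is a direct sum of irreducible representations. Second, the $\bH$-orbits in $\PP(W)$ are locally closed, so that the orbit space is countably separated \cite[Theorems 3.1.3 and 2.1.14]{Zimmer}.

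\subsection{Splitting the exterior powers}

\begin{lemma}\label{l.split}
Let $A$ be strongly irreducible with Zariski connected hull, and let $1\le\ell\le\dim L$. There is a measurable $\wedge^\ell A$-invariant splitting $\wedge^\ell L=\bigoplus_jW_j(x)$ such that the cocycle on each $W_j$ is strongly irreducible.
\end{lemma}

The cocycle on $W_j$ is read in a measurable orthonormal frame of $W_j(x)$, so it satisfies (H2).

\begin{proof}
The statement is unaffected by measurable conjugation, so we may assume that $A(g,x)\in\bH$ a.e. Then $\bH$ acts irreducibly on $L$. The vectors fixed by its unipotent radical form a non-zero invariant subspace, so this radical is trivial. Hence $\wedge^\ell L$ is a direct sum of irreducible representations of $\bH$. Let $W$ be one of them, and suppose that it carries an invariant system $S(x)$ of $N$ subspaces of dimension $r$.

Represent a set of $N$ such subspaces by the product of their Pl\"ucker vectors, a point of $\PP(\operatorname{Sym}^N(\wedge^rW))$. This is $\bH$-equivariant, and it is injective by unique factorization. The orbit $\bH S(x)$ is a $T$-invariant function with values in a countably separated space, so it is a.e.\ equal to a fixed orbit $\bH S_0$. Let $\bH_0$ be the stabilizer of $S_0$, an algebraic subgroup. Using a Borel section of $\bH\to\bH/\bH_0$, write $S(x)=h(x)S_0$ with $h:X\to\bH$ measurable. Then
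\[
h(gx)^{-1}A(g,x)h(x)\in\bH_0\qquad\text{for $\kappa$-a.e. }(g,x),
\]
and $\bH_0=\bH$ by minimality of the hull. The stabilizer of a single member of $S_0$ is now an algebraic subgroup of finite index, so it equals $\bH$ by connectedness. This contradicts the irreducibility of $W$.
\end{proof}

\subsection{Lyapunov quotients as top quotients}

For a cocycle on a bundle $W$, let $\Top(W)$ be its top quotient, that is, $W$ modulo the vectors of non-maximal exponent. Fix $i$, and put $d=m_1+\dots+m_{i-1}$.

Take the splitting $\wedge^{d+1}L=\bigoplus_jW_j(x)$ of Lemma~\ref{l.split}. The exponent of a vector is the largest of the exponents of its components. Indeed, exponents are limits, so they can be computed along the return times to a set on which the projections to the $W_j(x)$ are bounded. Thus $\Top(\wedge^{d+1}L)$ is the direct sum of the $\Top(W_j)$, taken over those $j$ for which $W_j$ has the same top exponent as $\wedge^{d+1}L$. Theorem~\ref{t.forward}(a) applies to each $W_j$. So $\wedge^{d+1}A$ is block-conformal on $\Top(\wedge^{d+1}L)$.

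We now compare this quotient with $V_i^+/V_{i+1}^+$. Let $e_1,e_2,\dots$ be an orthonormal eigenbasis of $\Theta(y)$, in order of decreasing eigenvalues. The limit \eqref{e.theta} for $\wedge^\ell A$ is $\wedge^\ell\Theta$. Hence $\Top(\wedge^dL)$ is the line spanned by $\xi=e_1\wedge\dots\wedge e_d$, with exponent $s=\sum_{j<i}m_j\lambda_j$. Likewise $\Top(\wedge^{d+1}L)$ has exponent $s+\lambda_i$ and has the basis
\[
\xi\wedge e_j,\qquad d<j\le d+m_i .
\]
Let $\zeta\in\wedge^dL$ and $p\in V_i^+(y)$. The exponent of $\zeta\wedge p$ is at most the sum of the exponents of $\zeta$ and $p$. It is therefore less than $s+\lambda_i$ if $\zeta$ has exponent less than $s$, or if $p\in V_{i+1}^+(y)$. So the wedge product induces an equivariant map
\begin{equation}\label{e.wedge}
\Top(\wedge^dL)\otimes\big(V_i^+/V_{i+1}^+\big)\longrightarrow\Top(\wedge^{d+1}L).
\end{equation}
It sends the basis $\xi\otimes e_j$ to the basis $\xi\wedge e_j$, so it is an isomorphism.

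Trivialize the line $\Top(\wedge^dL)$ measurably. Then \eqref{e.wedge} identifies the cocycles on $V_i^+/V_{i+1}^+$ and on $\Top(\wedge^{d+1}L)$ up to a non-zero scalar function of $y$. Such a factor affects neither invariant splittings nor conformality. Hence $A$ is block-conformal on $V_i^+/V_{i+1}^+$. \qed

\begin{remark}
The number of blocks obtained in $V_i^+/V_{i+1}^+$ is at most the number of irreducible summands of the representation $\wedge^{d+1}L$ of $\bH$. If $\bH=SL(L)$, each exponent therefore has a single conformal block, as in \cite[Appendix C]{EMir}.
\end{remark}

\end{document}
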